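# Linear-Distance Quantum Codes From Two-Layer SYK Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Bentsen, Nguyen and Swingle argued that the low-energy spaces of SYK and low-rank SYK models on $N$ fermions are approximate codes of constant rate and distance $N^c$. Their exponent is always below $1$, and their rate vanishes as $c\to1$. We prove that $c=1$ is attained at fixed rate in two related models. The first is a sparse SYK model with Gaussian couplings on a random two-layer hypergraph, with one layer weaker than the other by a constant factor. For quartic interactions its ground space is exactly degenerate and has rate $1/7$. Every set of at most $\delta N$ fermions carries exponentially little information about the encoded state. At higher interaction order the rate approaches one. The second model is an all-to-all, $O(N)$-invariant, low-rank Hamiltonian with the same rate, linear distance and an inverse-polynomial gap. The proofs use no saddle point approximation and no extrapolation in temperature. They do not cover the original ensembles with dense independent Gaussian entries.

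## 1 Introduction

A family of quantum codes is called good when both the number of logical qubits and the distance grow linearly with the system size. Good codes can be ground spaces of commuting Hamiltonians of bounded weight and degree [1, 2, 3], and there are stability theorems for weak perturbations of such Hamiltonians [4, 5]. These constructions rest on special algebraic structure. It is natural to ask whether disordered, non-commuting many-body systems can produce good codes without that structure.

Bentsen, Nguyen and Swingle [6] studied this question for the Sachdev-Ye-Kitaev (SYK) model and its low-rank versions [7], following related work on error correction in SYK [8]. By extrapolating large-$N$ calculations to inverse temperature $\beta\sim N$, they obtained distance $N^{1/2}$ for quartic SYK and $N^{2\Delta}$, with $2\Delta<1$, for low-rank SYK. Kim, Altman and Lee [9] later studied noise thresholds of these codes. Both papers suggest looking at sparse SYK models [10]. Ref. [6] also speculates that resolving exponentially small energies might give linear distance. Outside the SYK setting, approximate codes with non-commuting checks and distance $N/\mathrm{polylog}\,N$ were constructed in [11].

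In this paper we prove linear distance at constant rate for a sparse SYK model and for a mean-field model derived from it. We know of no earlier linear-distance result for an ensemble of SYK type. Our bounds hold for every small set of fermions and every encoded state. No good quantum code is used as an input.

Non-commutativity is essential to the quartic construction. A self-orthogonal binary code spanned by words of weight four is, apart from unused coordinates, a direct sum of the codes $d_{2j}$, $e_7$ and $e_8$ [12]. Hence a nontrivial Majorana stabilizer code [13] with quartic generators has distance at most three.

Several ingredients come from earlier work. Degeneracies caused by emergent symmetries of very sparse SYK were found in [14], and SYK models made of several commuting families were studied in [15]. Our sparse Hamiltonian is a gauge code Hamiltonian in the sense of Bacon [16], and Perron-Frobenius theory was applied to such Hamiltonians by Burton [17]. The hypergraph estimates follow the classical theory of Gallager and Tanner codes [18, 19]. Energy tail bounds and localization behind the energy barriers of a classical code appear in [20, 21]. The mean-field construction is a fermionic analog of distance amplification [22].

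Section 2 defines the models and states the results. Section 3 analyzes the sparse model and Section 4 the mean-field model. Section 5 discusses limitations. Two lemmas are proved in the appendices.

## 2 Tools and technical overview

Our models have interaction order $q=2^{r-1}$ for an integer $r\ge3$, and we write $\ell=2^r-1$. Measuring the rate as logical qubits per physical qubit, both models have

- rate $1-2r/\ell-o(1)$, which tends to $1/7$, $7/15$, $21/31$ for $q=4,8,16$;
- distance at least a constant times $N$.

### 2.1 Ground space codes and the mutual information diagnostic

Let $\gamma_1,\dots,\gamma_N$ be Majorana operators with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. We identify subsets $S\subset\{1,\dots,N\}$ with vectors in $\mathbb F_2^N$, and write $\gamma_S$ for the corresponding product with a phase that makes it Hermitian. If $|T|$ is even, then $\gamma_T\gamma_S=(-1)^{S\cdot T}\gamma_S\gamma_T$.

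A unit vector $v\in\mathbb R^N$ defines a mode $\gamma(v)=\sum_iv_i\gamma_i$. For a subspace $A\subset\mathbb R^N$, let $\mathrm{Cl}(A)$ be the algebra generated by its modes. When $K=\dim A$ is even, this is a full matrix algebra and defines a subsystem of $K/2$ qubits. A set of fermions is a coordinate subspace, which we enlarge by one fermion if its size is odd.

The code is the ground space, with projector $P$. Put $\langle X\rangle=\mathrm{tr}(PX)/\mathrm{tr}P$, and let $\sigma_A$ be the marginal of $P/\mathrm{tr}P$ on $A$. The *leakage* into $A$ is

$$
\mathcal L(A)=\sup_\rho\|\rho_{AR}-\sigma_A\otimes\rho_R\|_1 ,
$$

where $\rho$ ranges over joint states of the code and an arbitrary reference system $R$. By duality of the trace and operator norms,

$$
\mathcal L(A)\le\sup_O\|POP-P\otimes\bar O\| . \tag{1}
$$

Here $O\in\mathrm{Cl}(A)\otimes B(R)$ has norm at most one, and $\bar O\in B(R)$ is obtained by applying $\langle\cdot\rangle$ to the first factor.

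Ref. [6] defines the distance by requiring $I(A:R)$ to be below a small constant in the thermofield double (TFD) state. Leakage controls this quantity. For the zero-temperature TFD, the Alicki-Fannes-Winter inequality [23] gives

$$
I(A:R)\le \xi K\ln2+(1+\xi)\,h\!\left(\frac{\xi}{1+\xi}\right),\qquad \xi=\tfrac12\mathcal L(A), \tag{2}
$$

where $h$ is the binary entropy in nats. By the information-disturbance theorem [24], erasure of $A$ can also be corrected with diamond-norm error at most $2\sqrt{\mathcal L(A)}$.

### 2.2 The sparse model

Let $N$ be a multiple of $q\ell$. The hypergraph has two layers.

*Weak layer.* Divide the fermions into cells of size $\ell$, and label the fermions of each cell by the nonzero vectors $y\in\mathbb F_2^r$. Each cell contributes the $r$ sets $\{y:y_j=1\}$, which are the parity checks of a Hamming code. Each has size $q$, and any two overlap evenly. Call these sets $W_b$. There are $m'=rN/\ell$ of them.

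*Strong layer.* Choose a uniformly random partition of all the fermions into $m=N/q$ sets $U_a$ of size $q$.

With independent standard Gaussians $J_a,J'_b$ and a constant $\epsilon>0$, the Hamiltonian is

$$
H=-\sum_{a=1}^{m}J_a\gamma_{U_a}-\epsilon\sum_{b=1}^{m'}J'_b\gamma_{W_b}. \tag{3}
$$

Every term has weight $q$, and every fermion lies in at most $r+1$ terms. Terms commute within each layer, while the two layers do not commute with each other.

### 2.3 Results

**Theorem 1.** Fix $r\ge3$. There is $\delta>0$ such that, for every $\lambda>0$ and every sufficiently small constant $\epsilon>0$, the following hold with probability $1-o(1)$ as $N\to\infty$.

(a) The ground space of (3) has definite fermion parity and dimension exactly $2^{N/2-m'-1}$. The gap above it is at least $e^{-CN}$, where $C=C(r,\epsilon)$.

(b) Every product $\Gamma$ of at most $\delta N$ mutually orthogonal modes satisfies $\|P\Gamma P-\langle\Gamma\rangle P\|\le e^{-\lambda N}$.

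(c) Every subspace $A$ of even dimension at most $\delta N$ has $\mathcal L(A)\le e^{-\lambda N}$.

**Theorem 2.** Fix $r\ge3$. There is $\delta'>0$ such that, for every $\alpha\ge2$, there are $O(N)$-invariant ensembles of $q$-body Majorana Hamiltonians, along an infinite sequence of $N$, with the following properties.

(a) The ground space has rate $1-2r/\ell-o(1)$, and the gap above it is at least $N^{-C'}$, where $C'=C'(r,\alpha)$.

(b) With probability $1-o(1)$, every set $A$ of at most $\delta'N$ fermions has $\mathcal L(A)\le N^{-\alpha}$.

(c) For $q=4$ the Hamiltonian has, up to an additive constant, the low-rank SYK form

$$
H=\frac12\sum_{s=1}^{19N/28}\lambda_s\Big(i\sum_{j<k}u^{(s)}_{jk}\gamma_j\gamma_k\Big)^2 . \tag{4}
$$

In both cases (2) shows that $I(A:R)\to0$ on sets of linear size.

The idea behind Theorem 1 is as follows. Since $m'>m$, extensively many products of weak terms commute with all the strong terms. These conserved operators detect most errors exactly. The errors they miss flip strong terms in a pattern that the weak terms can undo only by crossing an extensive energy barrier.

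## 3 Microscopic analysis

### 3.1 Structure of the hypergraph

Let $\mathcal U$ and $\mathcal W$ be the spans of the $U_a$ and the $W_b$ in $\mathbb F_2^N$. The space $\mathcal W^\perp$ is a direct sum of Hamming codes. It contains $\mathcal W$ and the all-ones vector $\mathbf 1$. We have $\mathbf 1\notin\mathcal W$, because a nonzero word of $\mathcal W$ has weight $q<\ell$ in each cell it meets. Define the strong syndrome

$$
s(S)=(U_a\cdot S)_{a=1}^m\in\mathbb F_2^m .
$$

**Lemma 3.** There are constants $0<\delta\le\kappa<1/8$, depending only on $r$, such that the following hold with probability $1-o(1)$.

- (G1) Every nonzero $e\in\mathcal W^\perp$ with $|e|\le4\kappa N$ has $|s(e)|>|e|/6$.
- (G2) $\mathcal U\cap\mathcal W^\perp=\{0,\mathbf 1\}$.
- (G3) If $|S|\le\delta N$ and $S\in\mathcal U+\mathcal W^\perp$, then $S=u+e$ with $u\in\mathcal U$, $e\in\mathcal W^\perp$ and $|u|\le\kappa N$.

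The proof is in Appendix A. We assume these properties from now on.

We absorb the signs of the couplings into

$$
x_a=\mathrm{sgn}(J_a)\gamma_{U_a},\qquad z_b=\mathrm{sgn}(J'_b)\gamma_{W_b},
$$

and henceforth take $J_a,J'_b>0$. For a standard Gaussian $\zeta$, both $\mathbb E|\zeta|$ and $\mathbb E|\zeta|^{-1/2}$ are less than $2$. Since $m,m'\le3N/7$, the law of large numbers gives, with probability $1-o(1)$,

$$
\sum_aJ_a,\quad\sum_aJ_a^{-1/2},\quad\sum_bJ'_b,\quad\sum_b(J'_b)^{-1/2}\ \le\ N . \tag{5}
$$

This is all we use about the couplings. It implies that each of them is at least $N^{-2}$. By Hölder's inequality it also implies that any $w$ of the $J_a$ sum to at least $w^3/N^2$.

### 3.2 Ground space and rate

We need a bound for transverse-field models, proved in Appendix B.

**Lemma 4.** Consider $-\sum_it_iX_i+\Phi$ on finitely many qubits, where all $t_i>0$ and $\Phi$ is real and diagonal in the $Z$ basis. Suppose that flipping spin $i$ changes $\Phi$ by at most $2v_i$, and that

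$$
\Lambda\ge\Big(6\sum_iv_i\Big)^{1/3}\Big(\sum_it_i^{-1/2}\Big)^{2/3}.
$$

Then the normalized ground state $\phi$ is unique and can be chosen positive in the $Z$ basis. The gap is at least $2e^{-2\Lambda}\min_it_i$, and $\langle+|\phi\rangle\ge e^{-\Lambda}$, where $|+\rangle$ has all $X_i=1$.

Write $a\sim b$ when $U_a\cdot W_b=1$, that is, when $x_a$ and $z_b$ anticommute. Each $b$ has an even number of neighbors, at most $q$. Each $a$ has at most $qr$ neighbors.

Let $\mathcal A$ be the algebra generated by the $x_a$ and $z_b$. By (G2), $\mathcal U\cap\mathcal W=0$, so all $m+m'$ sets are linearly independent. Every nontrivial monomial in the generators is therefore traceless.

There are two useful families of qubit representations of $\mathcal A$:

$$
\pi_\mu:\quad x_a\mapsto X_a,\quad z_b\mapsto\mu_b\prod_{a\sim b}Z_a,\qquad\mu\in\{\pm1\}^{m'},
$$

$$
\pi'_\nu:\quad z_b\mapsto X_b,\quad x_a\mapsto\nu_a\prod_{b\sim a}Z_b,\qquad\nu\in\{\pm1\}^{m}.
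$$

Nontrivial monomials are also traceless in $\bigoplus_\mu\pi_\mu$ and in $\bigoplus_\nu\pi'_\nu$. Each direct sum is thus faithful and reproduces the normalized trace of the fermion system.

Let $H_+=\pi_+(H)$ be the block with all $\mu_b=1$, and let $\phi$ be its ground state. Lemma 4 applies with $t_a=J_a$ and $v_a=\epsilon\sum_{b\sim a}J'_b$. By (5), the gap $g$ of $H_+$ and the overlap of $\phi$ obey

$$
g\ge2N^{-2}e^{-2\Lambda},\qquad\langle+|\phi\rangle\ge e^{-\Lambda},\qquad\Lambda=(6q\epsilon)^{1/3}N . \tag{6}
$$

Likewise, each $\pi'_\nu(H)$ has a unique ground state and gap at least

$$
g'=2\epsilon N^{-2}\exp\!\big[-2(6qr/\epsilon)^{1/3}N\big].
$$

**Proposition 5.** Theorem 1(a) holds. Moreover, for every $Y\in\mathcal A$,

$$
PYP=\langle Y\rangle P,\qquad\langle Y\rangle=\langle\phi|\pi_+(Y)|\phi\rangle . \tag{7}
$$

*Proof.* The central element $F=\prod_ax_a$ is the fermion parity up to a sign.

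First work in $\pi_\mu$, in the eigenbasis of the $X_a$. There $F$ is diagonal and every product of $Z_a$'s is a permutation matrix. Replacing the components of a state by their absolute values, and $\mu$ by $+$, neither raises the energy nor changes a definite value of $F$. Since $\phi$ is positive in the $Z$ basis, it has $F=1$. Hence $H$ and $H_+$ have the same ground energy $E_0$, and the sector $F=-1$ lies at energy at least $E_0+g$.

Next work in $\pi'_\nu$, where $F=\prod_a\nu_a$. Conjugation by $X_b$ changes $\nu$ by the flip pattern $s(W_b)$. A vector $y\in\mathbb F_2^m$ orthogonal to all these patterns satisfies $\sum_ay_aU_a\in\mathcal W^\perp$. By (G2), $y$ is zero or all ones. The patterns therefore span all vectors of even weight, and all $\pi'_\nu$ with $F=1$ are unitarily equivalent.

These representations make up half of the direct sum. Each has dimension $2^{m'}$ and a unique ground state. So $P$ has normalized trace $2^{-m'-1}$, the gap is at least $\min(g,g')$, and $PYP$ is a multiple of $P$. Applying $\pi_+$ and taking the expectation in $\phi$ identifies the multiple. ∎

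### 3.3 Structure of the code states

We now show that the ground states are concentrated on syndromes produced by short products of weak terms. Define

$$
\mathcal G=\{s(t):t\in\mathcal W,\ |t|\le\kappa N\}.
$$

Let $\Pi\in\mathcal A$ project onto the joint eigenspaces of the $x_a$ whose pattern of $-1$ eigenvalues lies in $\mathcal G$.

**Proposition 6.** Put $c=2(\kappa/12)^3$. For $\epsilon<c$ and large $N$,

$$
\|(1-\Pi)P\|^2\le\tfrac12\,\epsilon N^3e^{4\Lambda}\,(\epsilon/c)^{\kappa N/(12q)} . \tag{8}
$$

*Proof.* We work in $\pi_+$. By (7), the left side of (8) equals $1-p$, where $p=\|\Pi\phi\|^2$. Since $0\in\mathcal G$, (6) gives $p\ge e^{-2\Lambda}$.

Write

$$
D=\sum_aJ_a(1-X_a),\qquad V=\epsilon\sum_bJ'_b\prod_{a\sim b}Z_a .
$$

Then $\|V\|\le\epsilon N$, and the eigenvalue equation reads $(D-E')\phi=V\phi$ with $E'=E_0+\sum_aJ_a$. The trial state $|+\rangle$ shows that $E'\le0$.

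Let $Q_w$ project onto syndromes of weight at least $w$, and put $w_0=\kappa N/12$. For $w\ge w_0$, on the range of $Q_w$ we have $D-E'\ge2w_0^3/N^2=cN$. Each term of $V$ changes the syndrome weight by at most $q$. Therefore

$$
cN\|Q_w\phi\|\le\|Q_wV\phi\|\le\epsilon N\|Q_{w-q}\phi\| .
$$

Iterating downward from $w=2w_0$ gives

$$
\|Q_{2w_0}\phi\|\le(\epsilon/c)^{w_0/q}. \tag{9}
$$

This does not yet bound $1-p$, since some syndromes outside $\mathcal G$ have small weight. However, the boundary of $\mathcal G$ has large weight. Suppose a term of $V$ takes $s(t)$, with $t\in\mathcal W$ and $|t|\le\kappa N$, to $s(t+W_b)\notin\mathcal G$. Then

$$
\kappa N<|t+W_b|\le\kappa N+q,
$$

and (G1) gives $|s(t+W_b)|>2w_0$. Consequently

$$
\Pi V(1-\Pi)=\Pi V(1-\Pi)Q_{2w_0}.
$$

Now apply the gap of $H_+$ to the vector $\Pi\phi$, using $(H_+-E_0)\phi=0$ and $[D,\Pi]=0$:

$$
g\,p(1-p)\le\langle\Pi\phi|(H_+-E_0)|\Pi\phi\rangle=\langle\phi|\Pi V(1-\Pi)|\phi\rangle\le\epsilon N\|Q_{2w_0}\phi\| .
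$$

Inserting (6), (9) and $p\ge e^{-2\Lambda}$ gives (8). ∎

The exponentially small gap in (6) is sufficient here. Its exponent tends to zero with $\epsilon$, whereas the exponent in (9) diverges.

### 3.4 Distance

**Proposition 7.** If $|S|\le\delta N$, then

$$
\|P\gamma_SP-\langle\gamma_S\rangle P\|\le2\|(1-\Pi)P\| .
$$

*Proof.* If $S\in\mathcal U+\mathcal W$, then $\gamma_S\in\mathcal A$ and the left side vanishes by (7). Otherwise $\gamma_S$ is trace-orthogonal to $P\in\mathcal A$, so $\langle\gamma_S\rangle=0$. Two cases remain.

*Case 1: $S\notin\mathcal U+\mathcal W^\perp$.* There is a vector $t\in(\mathcal U+\mathcal W^\perp)^\perp=\mathcal U^\perp\cap\mathcal W$ with $t\cdot S=1$. The operator $\gamma_t$ is central in $\mathcal A$, so (7) gives $\gamma_tP=\pm P$. It anticommutes with $\gamma_S$, and hence $P\gamma_SP=0$.

*Case 2: $S\in\mathcal U+\mathcal W^\perp$.* By (G3), $S=u+e$ with $u\in\mathcal U$, $e\in\mathcal W^\perp$ and $|e|\le2\kappa N$. Since $S\notin\mathcal U+\mathcal W$, we have $e\notin\mathcal W$. The operator $\gamma_S$ shifts the syndrome by $s(S)=s(e)$.

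If $\Pi\gamma_S\Pi\ne0$, there are $t,t'\in\mathcal W$ of weight at most $\kappa N$ with $s(e+t+t')=0$. But $e+t+t'$ is a nonzero element of $\mathcal W^\perp$ of weight at most $4\kappa N$, which contradicts (G1). Thus $\Pi\gamma_S\Pi=0$, and

$$
P\gamma_SP=P(1-\Pi)\gamma_SP+P\Pi\gamma_S(1-\Pi)P .
$$

Each term has norm at most $\|(1-\Pi)P\|$. ∎

*Proof of Theorem 1(b) and (c).* A product $\Gamma$ of $j$ orthogonal modes expands as $\sum_{|S|=j}c_S\gamma_S$ with $\sum_S|c_S|^2=1$. Hence $\sum_S|c_S|\le2^{N/2}$.

An operator $O$ in (1) expands as $\sum_\Gamma\Gamma\otimes O_\Gamma$ over the $2^K$ monomials in an orthonormal basis of $A$, with $\|O_\Gamma\|\le1$. By Proposition 7, the quantities in both (b) and (c) are at most $2^{2N}\|(1-\Pi)P\|$.

Finally, (8) gives

$$
\frac1N\ln\|(1-\Pi)P\|\le2(6q\epsilon)^{1/3}+\frac{\kappa}{24q}\ln\frac{\epsilon}{c}+o(1).
$$

For sufficiently small $\epsilon$ the right side is below $-\lambda-2$. ∎

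### Summary

The sparse model encodes $N/2-rN/\ell-1$ qubits in its exact ground space. Erasure of any $\delta N$ modes is correctable with exponentially small error. This holds simultaneously in every orthogonal basis of fermion modes.

## 4 A mean-field model with polynomial gap

Theorem 1 guarantees only an exponentially small gap. To improve it, we use many blocks of logarithmic size and spread each block over all the physical fermions.

### 4.1 Construction

Fix $\epsilon$ so that Theorem 1 holds with $\lambda=5$. For a large multiple $n$ of $q\ell$, put

$$
L=\lfloor e^{n/\alpha}/n\rfloor,\qquad N=nL .
$$

Then $\frac12e^{n/\alpha}\le N\le e^{n/\alpha}$.

Choose a Haar-random orthonormal basis of $\mathbb R^N$, and group its vectors into $L$ subspaces $V_1,\dots,V_L$ of dimension $n$. On the modes of each $V_j$ place a copy of (3), conditioned on the conclusions of Theorem 1. Let $H$ be the sum of these Hamiltonians. Its distribution is $O(N)$-invariant.

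The block Hamiltonians are even and commute with one another. Hence $P=\prod_jP_j$, where $P_j$ is the ground projector of block $j$. The code has $L(n/2-rn/\ell-1)$ logical qubits, and the gap is at least $e^{-Cn}\ge(2N)^{-C\alpha}$. This proves Theorem 2(a).

For $q=4$, any four orthogonal modes $\tilde\gamma_1,\dots,\tilde\gamma_4$ satisfy

$$
(i\tilde\gamma_1\tilde\gamma_2+i\tilde\gamma_3\tilde\gamma_4)^2=2-2\tilde\gamma_1\tilde\gamma_2\tilde\gamma_3\tilde\gamma_4 .
$$

There are $N/4+3N/7=19N/28$ terms in $H$, which proves Theorem 2(c).

### 4.2 Small sets of fermions are nearly orthogonal to every block

Write $\Pi_A$ and $\Pi_{V_j}$ for orthogonal projectors on $\mathbb R^N$. Set $\theta_0=e^{-5/\delta}$, and choose $0<\delta'<1/2$ so that

$$
2\sqrt{\delta'}+4\sqrt{h(\delta')}\le\sin\theta_0 .
$$

For a uniformly random unit vector $v$ and a fixed set $A$ of at most $\delta'N$ coordinates, $\mathbb E\|\Pi_Av\|\le\sqrt{\delta'}$. Concentration on the sphere [25] gives

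$$
\Pr\big(\|\Pi_Av\|>\sqrt{\delta'}+\tau\big)\le e^{-(N-1)\tau^2/2}.
$$

Take $\tau=2\sqrt{h(\delta')}$. There are at most $e^{Nh(\delta')}$ sets $A$, and the unit sphere of each block has a $\frac12$-net of size at most $5^n$. Since $L5^n$ is polynomial in $N$, a union bound shows that, with probability $1-o(1)$,

$$
\|\Pi_A\Pi_{V_j}\|\le\sin\theta_0\qquad\text{for all }j\text{ and all }|A|\le\delta'N. \tag{10}
$$

### 4.3 Calculation of the leakage

Fix such a set $A$, an operator $O$ as in (1), and a block $j$.

Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $\Pi_{V_j}\Pi_A\Pi_{V_j}$ on $V_j$, with eigenvalues $\sin^2\theta_k$. By (10) we can take $0\le\theta_k\le\theta_0$. For $\theta_k\ne0$ write

$$
\frac{\Pi_Av_k}{\sin\theta_k}=\sin\theta_k\,v_k+\cos\theta_k\,w_k .
$$

The vectors on the left are orthonormal, and the $w_k$ are orthonormal vectors in $V_j^\perp$. The rest of $A$ is orthogonal to every $v_k$ and $w_k$.

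Rotating each plane $(v_k,w_k)$ through the angle $\theta_k$ therefore carries $A$ into $V_j^\perp$. Thus $O=G^\dagger O_0G$, where $O_0\in\mathrm{Cl}(V_j^\perp)\otimes B(R)$ has norm at most one and

$$
G=\prod_{k:\,\theta_k\ne0}\Big(\cos\frac{\theta_k}2\pm\sin\frac{\theta_k}2\,\gamma(v_k)\gamma(w_k)\Big).
$$

Expand both factors of $G$ and move all the $\gamma(v_k)$ to the left. This gives a sum of at most $4^n$ terms,

$$
O=\sum_{T,T'\subset\{1,\dots,n\}}c_{TT'}\,\Gamma_{TT'}\,O_{TT'},\qquad|c_{TT'}|\le\theta_0^{|T|+|T'|}.
$$

Here $\Gamma_{TT'}$ is a product of at most $|T|+|T'|$ distinct modes $\gamma(v_k)$. The operator $O_{TT'}\in\mathrm{Cl}(V_j^\perp)\otimes B(R)$ has norm at most one, and it commutes with the even operator $P_j$.

If $|T|+|T'|\le\delta n$, Theorem 1(b) lets us replace $P_j\Gamma_{TT'}P_j$ by a multiple of $P_j$, with error $e^{-5n}$. Otherwise $|c_{TT'}|\le\theta_0^{\delta n}=e^{-5n}$, and we drop the term. Hence there is $O'\in\mathrm{Cl}(V_j^\perp)\otimes B(R)$ with

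$$
\|P_jOP_j-P_jO'\|\le4^ne^{-5n}\le e^{-3n}. \tag{11}
$$

The ground space of a block has definite parity. Its logical algebra $P_j\mathrm{Cl}(V_j)P_j$ therefore consists of even operators, which commute with $O'$. Let $\mathcal T_j$ denote averaging under conjugation by the unitaries of this algebra. Then (11) gives

$$
\|POP-\mathcal T_j(POP)\|\le2e^{-3n}.
$$

The logical algebras of the blocks commute and together generate all operators on the code. It follows that $\mathcal T_1\cdots\mathcal T_L(POP)=P\otimes\bar O$. Each $\mathcal T_j$ is a contraction, so telescoping and (1) give

$$
\mathcal L(A)\le2Le^{-3n}\le2N^{1-3\alpha}\le N^{-\alpha}.
$$

This proves Theorem 2(b). ∎

### Summary

The mean-field model has constant rate, linear distance and an inverse-polynomial gap. At $\beta\ge N^{C'+1}$ the thermal weight outside the code is at most $2^{N/2}e^{-N}$. The canonical TFD is then exponentially close to the zero-temperature TFD. Thus the diagnostic of [6] gives linear distance at a polynomially small temperature.

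## 5 Discussion and outlook

We have proved that SYK-type ground spaces can have constant rate and linear distance, already with quartic interactions. Compared with the estimates of [6], the distance improves from $N^{2\Delta}$ to order $N$, and the rate stays fixed. The guarantee covers all erased sets and all encoded states. The sparse model also has bounded degree, the LDPC property that dense SYK lacks.

### 5.1 Relation to the original ensembles

These improvements require changing the ensemble. The sparse hypergraph has two commuting layers with different coupling strengths. The matrices $u^{(s)}$ in (4) are correlated and have rank four, whereas those of [6, 7] have independent Gaussian entries. Whether the dense Gaussian models have linear-distance spectral subspaces remains open. We make no claim that our models have a gravitational dual.

### 5.2 Energy scales and decoding

The exponent $C'$ is not optimized, and we have not shown linear distance at $\beta\sim N$. The constants $\delta$, $\delta'$ and the admissible $\epsilon$ are small. Our recovery maps come from a general existence theorem, and we give no efficient decoder. In particular, these models do not improve on gapped stabilizer LDPC codes as quantum memories.

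It would be interesting to remove the layer structure. A fully random sparse SYK model with fewer than $(1-c_0)N$ terms, for a constant $c_0>0$, also has extensive exact degeneracy. The Perron-Frobenius argument that fixes the conserved operators is not available there.

## Appendix A. The random hypergraph

Here we prove Lemma 3. The constants $C_1,C_2,C_3$ depend only on $r$.

**Property (G1).** Fix $1\le w\le4\kappa N$, with $\kappa$ small. A Hamming code has minimum distance three, so a word of $\mathcal W^\perp$ of weight $w$ meets at most $w/3$ cells. The number of such words is at most

$$
\sum_{j\le w/3}\binom{N/\ell}{j}2^{\ell j}\le(C_1N/w)^{w/3}.
$$

Fix one such word $e$. If $|s(e)|\le w/6$, then at most $w/6$ strong sets meet $e$ in a single element. So $e$ meets at most $w/6+5w/12=7w/12$ strong sets in total. Relative to the random partition, $e$ is a uniformly random set of size $w$. With $j=\lfloor7w/12\rfloor$, this event has probability at most

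$$
\binom{N/q}{j}\Big(\frac{qj}{N}\Big)^{w}\le(C_2w/N)^{5w/12}.
$$

The expected number of bad words of weight $w$ is therefore at most $(C_3w/N)^{w/12}$. Choose $\kappa$ so that $4\kappa C_3\le1/2$. Each term is then at most $2^{-w/12}$ and tends to zero for fixed $w$, so the sum over $w$ is $o(1)$.

**A counting bound.** The number of words of weight $\omega N$ in $\mathcal W^\perp$ is at most

$$
\exp\big[(1-r/\ell)Nh(\omega)\big]. \tag{12}
$$

To see this, choose such a word uniformly. Permutations of the cells, together with the action of $GL_r(\mathbb F_2)$ on the labels, preserve $\mathcal W^\perp$ and act transitively on coordinates. Each coordinate therefore equals one with probability $\omega$. The word is determined by a fixed set of $\dim\mathcal W^\perp=(1-r/\ell)N$ coordinates, and subadditivity of entropy gives (12).

**Property (G2).** Put $\vartheta=r/\ell-1/q$, which is positive. Since $\mathbf 1\in\mathcal U\cap\mathcal W^\perp$, it suffices to consider $u\in\mathcal U$ of weight $w=\omega N$ with $0<\omega\le1/2$.

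There are at most $e^{Nh(\omega)/q}$ choices of strong sets whose union has this weight. Each union is a uniformly random set of size $w$. By (12) and the standard bound $\binom Nw\ge e^{Nh(\omega)}/\sqrt{8w}$, the expected number of these unions in $\mathcal W^\perp$ is at most

$$
\sqrt{8w}\,e^{-\vartheta Nh(\omega)}\le\sqrt{8w}\,(w/N)^{\vartheta w}.
$$

Each term is at most $\sqrt{8w}\,2^{-\vartheta w}$ and tends to zero for fixed $w$. The sum over $1\le w\le N/2$ is $o(1)$.

**Property (G3).** Suppose $S=u+e$ with $|S|\le\delta N$, $u\in\mathcal U$ and $e\in\mathcal W^\perp$. Adding $\mathbf 1$ to both $u$ and $e$ if necessary, we may assume $|u|=\omega N\le N/2$. It remains to exclude $\omega>\kappa$.

There are at most $e^{Nh(\delta)}$ choices of $S$, and $h(|e|/N)\le h(\omega)+h(\delta)$. By (12), the number of vectors of weight $\omega N$ within distance $\delta N$ of $\mathcal W^\perp$ is at most

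$$
(N+1)\exp\big[N\big(2h(\delta)+(1-r/\ell)h(\omega)\big)\big].
$$

Counting as for (G2), the expected number of such $u\in\mathcal U$ with $\kappa<\omega\le1/2$ is at most

$$
\mathrm{poly}(N)\exp\big[N\big(2h(\delta)-\vartheta h(\kappa)\big)\big].
$$

This is $o(1)$ if we choose $\delta\le\kappa$ with $2h(\delta)<\vartheta h(\kappa)$. ∎

## Appendix B. The transverse-field bound

Here we prove Lemma 4. Uniqueness and positivity of $\phi$ follow from the Perron-Frobenius theorem. Let $\sigma^i$ be the spin configuration $\sigma$ with spin $i$ flipped. The eigenvalue equation is

$$
\sum_jt_j\frac{\phi(\sigma^j)}{\phi(\sigma)}=\Phi(\sigma)-E . \tag{13}
$$

Fix $i$, and choose $\sigma$ to maximize $\varrho=\phi(\sigma^i)/\phi(\sigma)$. For $j\ne i$, maximality gives $\phi(\sigma^{ij})/\phi(\sigma^j)\le\varrho$, or equivalently

$$
\frac{\phi(\sigma^{ij})}{\phi(\sigma^i)}\le\frac{\phi(\sigma^j)}{\phi(\sigma)}.
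$$

Subtracting (13) at $\sigma^i$ from (13) at $\sigma$ yields $t_i(\varrho-\varrho^{-1})\le2v_i$. Since $\sinh y\ge y^3/6$ for $y\ge0$, we obtain $\ln\varrho\le(6v_i/t_i)^{1/3}$. Summing over $i$ and applying Hölder's inequality gives

$$
\phi_{\max}/\phi_{\min}\le e^{\Lambda}.
$$

If there are $d$ configurations, then $\phi_{\max}\ge d^{-1/2}$. Hence $\langle+|\phi\rangle\ge d^{1/2}\phi_{\min}\ge e^{-\Lambda}$.

For the gap, let $\psi=f\phi$ be orthogonal to $\phi$, and let $\bar f$ be the uniform average of $f$. By (13), the quadratic form of the Hamiltonian minus $E$, evaluated on $\psi$, equals

$$
\frac12\sum_{i,\sigma}t_i\,\phi(\sigma)\phi(\sigma^i)\,|f(\sigma)-f(\sigma^i)|^2 .
$$

The operator $\sum_it_i(1-X_i)$ has gap $2t_{\min}$. The last expression is therefore at least

$$
2t_{\min}\phi_{\min}^2\sum_\sigma|f(\sigma)-\bar f|^2\ \ge\ 2t_{\min}e^{-2\Lambda}\|\psi-\bar f\phi\|^2\ \ge\ 2t_{\min}e^{-2\Lambda}\|\psi\|^2 .
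$$

This is the stated gap. ∎
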